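# Linear-Time Algorithms for Maximum Entropy Summary Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A summary tree, as defined by Karloff and Shirley, represents a weighted $n$-node tree by $k$ nodes. Cole and Karloff showed how to find summary trees of maximum entropy for all $k\le K$ in time $O(K^2n)$, and asked whether linear time is possible, even for a single $k$.

We give an exact algorithm for all $k\le K$ that runs in time $O(n+K^{O(\log K)})$. This is linear on every tree for $K\le 2^{c\sqrt{\log n}}$, for some constant $c>0$. On trees of polylogarithmic height the algorithm is linear for $K\le n^{1/4-\delta}$, for any fixed $\delta>0$. The first range is best possible up to the constant $c$, unless batches of a $(\max,+)$-convolution problem can be solved in time linear in their size.

For arbitrary $k$, we give an exact algorithm that is near-linear on trees of polylogarithmic height and degree, and an additive $\epsilon$-approximation for all trees in time $O(n\log^2n+\epsilon^{-6})$. We also show that the worst-case ratio of the greedy heuristic is exactly $2/3$.

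## 1 Introduction

How much of a huge rooted tree must be examined closely in order to draw the best small picture of it? In the model of Karloff and Shirley [10], the picture is obtained by collapsing subtrees to single nodes. In addition, each displayed node may have one child that stands for several sibling subtrees together.

Formally, let $T$ be a rooted tree with $n$ nodes and nonnegative real weights $w_v$ of total $W>0$. Let $T_v$ be the subtree rooted at $v$. We identify a summary tree with the partition of the nodes that it induces. A *summary* of $T_v$ is one of the following:

1. The single part $T_v$.
2. If $v$ is not a leaf: the part $\{v\}$, at most one *group*, and a summary of $T_x$ for each child $x$ outside the group. A group is a single part formed from the subtrees of two or more children of $v$. In this case $v$ is called *open*.

A summary with parts of weights $W_1,\dots,W_k$ has entropy $\sum_i (W_i/W)\lg (W/W_i)$. It is *optimal* if no $k$-part summary has greater entropy.

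Cole and Karloff [6] gave the first polynomial-time exact algorithm, which handles all $k\le K$ in time $O(K^2n)$. In the intended application $K$ is small and $n$ is huge. In that regime they achieved linear time only approximately, and they raised the question of a linear-time exact algorithm for a single $k$.

Our main result is such an algorithm, for all $k\le K$ at once. Let $H$ be the height of $T$, let $d$ be its maximum degree, and put $h=\max\{2,\min\{H,K\}\}$. In $O(n)$ time, using only subtree weights, we find $K^2h^{O(\log h)}$ nodes that include all open nodes of an optimal summary for every $k\le K$. The resulting running time is
$$O\big(n+K^4h^3+K^2h^{O(\log h)}\big)$$
(Theorem 2). The pruning rests on a new structural theorem: an optimal summary never spends many parts on a subtree while many equally heavy subtrees nearby remain merged.

The quasi-polynomial term has a reason. Theorem 3 shows that time $O(n+k^{o(\log k)})$ would give a linear-time algorithm for batches of a $(\max,+)$-convolution problem, for which the known algorithms are far from linear. Unless such an algorithm exists, the limit of linear time on arbitrary trees is therefore $k=2^{\Theta(\sqrt{\log n})}$.

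Beyond that limit, we remove the dependence on $k$ in two ways: exactly on shallow trees of small degree (Theorem 4), and approximately on all trees (Theorem 6). Finally, Cole and Karloff noted that they knew no instance on which the optimum exceeds the greedy entropy by a factor above $3/2$. Theorem 5 shows that none exists.

| | Known [6] | New |
|---|---|---|
| Exact, all $k\le K$ | $O(K^2n)$ | $O(n+K^4h^3+K^2h^{O(\log h)})$ |
| Exact, one $k$ | $O(k^2n)$ | $n(H+d)^{O(1)}$ |
| Additive error $\epsilon$, one $k$ | $O(n+(k^4/\epsilon)\log(k/\epsilon))$ | $O(n\log^2n+\epsilon^{-6})$ |
| Ratio of greedy | no guarantee | $2/3$, tight |

*Table 1. Summary of results.*

All our algorithms are deterministic. As in [6], we use real arithmetic with logarithms. The bounds are asymptotic, and the constants in the exponents are large. We leave open whether near-linear exact time is possible for every $k$ on shallow trees of unbounded degree.

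*Roadmap.* Section 2 discusses earlier work, and Section 3 proves the structural theorem. Section 4 gives the linear-time algorithm and Section 5 the matching barrier. Section 6 treats large $k$ exactly. Sections 7 and 8 cover the greedy and approximation algorithms.

## 2 Previous Work

Karloff and Shirley [10] introduced summary trees and gave a pseudo-polynomial exact algorithm, an additive approximation and the greedy heuristic. Cole and Karloff [6] proved that groups can be assumed to be "prefixes" or "near-prefixes". We sharpen this in Lemma 3, and we use their dynamic program as a subroutine. We know of no published improvement of their bounds. Both papers survey the literature on tree visualization.

A related problem is tree sparsity, which asks for a heaviest rooted subtree with $k$ nodes. Backurs, Indyk and Schmidt [2] approximated it in near-linear time. They also reduced $(\min,+)$-convolution to it through a triple-sum problem, and Cygan et al. [7] proved the converse reduction. The bottom level of our construction in Section 5 adapts the reduction in [2]. Alman and Vassilevska Williams [1] recently made $(\min,+)$-convolution truly subquadratic, with an exponent close to 2. Our barrier concerns linear time and does not assume quadratic hardness.

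We borrow several standard tools. Section 4 uses linear-time selection [4] and a shifting argument in the style of Baker [3]. Section 6 combines Lagrangian tree pruning [5] with the zero-sum exchange argument of Eisenbrand and Weismantel [8]. Section 8 uses a tree partition in the style of Frederickson [9] and the rounding of the multiple-choice knapsack relaxation [11].

## 3 Structural Theorem

**Definition 1.**

1. The *size* $s_v$ is the total weight of $T_v$.
2. The children of $v$ in order of increasing size are $v_1,\dots,v_{d_v}$. When $v$ is understood, $P_i=s_{v_1}+\dots+s_{v_i}$.
3. A group at $v$ is a *prefix* if it consists of $v_1,\dots,v_i$ for some $i$. It is a *near-prefix* if it consists of $v_1,\dots,v_i$ and one child $v_j$ with $j\ge i+2$.
4. For a given summary, $c(v)$ is the number of parts contained in $T_v$.

If $x$ is open, then so are its ancestors, and every part that meets $T_x$ lies inside $T_x$. An open node at distance $\delta$ below $x$ forces $c(x)\ge\delta+2$.

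The *gain* of a partition of a set of weight $s$ into parts of weights $W_i$ is $\sum_i W_i\lg(s/W_i)$. With $m$ parts it lies between $0$ and $s\lg m$. The *value* of a summary of $T$ is its gain, which is $W$ times its entropy. Let $F(k)$ be the optimal value with $k$ parts.

Replacing a part by a partition of that part raises the value by the gain of the partition. The gain $g(a,b)$ of a two-part partition is nondecreasing in $a$ and in $b$, and satisfies
$$2\min\{a,b\}\le g(a,b)\le a+b. \tag{1}$$

A *split* either removes one subtree from a group, or replaces a part $T_y$ by $\{y\}$ and $T_y\setminus\{y\}$. It yields a summary with one more part. A split is available whenever there are fewer than $n$ parts, so $F$ is nondecreasing. The next lemma, which also appears within a proof in [6], provides the opposite move.

**Lemma 1.** *If $x$ is open, two parts inside $T_x$ can be merged to give a summary whose value is smaller by at most $s_x$.*

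*Proof.* Let $u$ be a deepest open node of $T_x$. If $T_u\setminus\{u\}$ is one part, merge it with $\{u\}$. Otherwise merge two parts of $T_u\setminus\{u\}$, one of which is the group at $u$ if there is one. Now apply (1). ∎

*Ties.* Put $t_{\rm root}=1$. If $x$ is the $a$-th child of $v$ in input order, put $t_x=a\,t_v/(d_v+1)^2$. Perturb the weights so that each size becomes $s_v+\eta t_v$. For small $\eta>0$, all weights are then positive and siblings have distinct sizes. Moreover, sizes compare as the pairs $(s_v,t_v)$ do lexicographically. All rankings by size refer to this order.

Call a summary *canonical* if it is optimal for arbitrarily small $\eta>0$. One exists for every $k$, and by continuity it is optimal for the original weights. In proofs about canonical summaries we work with the perturbed weights. Non-strict inequalities pass to the limit.

**Theorem 1.** *Let $x$ be open in a canonical summary, and let $u$ be an ancestor of $x$ at distance at most $\ell$, where $\ell\ge1$ is an integer. If $c(x)\ge5\ell$, then fewer than $9\ell\,c(u)$ nodes of $T_u$ at the depth of $x$ are at least as large as $x$.*

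*Proof.* Call these nodes *rivals*, and put $q=3\ell$. We may assume $u\ne x$. It suffices to show that no part contains $3q$ rivals.

Suppose that a part $Z$ does. Then $Z$ is a union of complete sibling subtrees whose roots lie strictly below $u$. It is disjoint from $T_x$, because $T_x$ contains only one rival.

We refine $Z$ by splits, keeping a current part $Y$, initially $Z$. The rivals in $Z\setminus Y$ are *left behind*. Each round starts with fewer than $q$ rivals left behind and proceeds in one of two ways.

- *One of the subtrees $T_y$ forming $Y$ contains at least $q$ rivals.* Split it off, unless it is all of $Y$, and let $Y=T_y$. Stop if at least $q$ rivals are now left behind. Otherwise split off $\{y\}$, which is not a rival, and start a new round with $Y=T_y\setminus\{y\}$.
- *Every subtree forming $Y$ contains fewer than $q$ rivals.* Split off subtrees that contain rivals, one at a time, until at least $q$ rivals are left behind, and stop. This takes at most $q$ splits and leaves fewer than $2q$ rivals behind.

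The first case occurs at most $\ell-1$ times, since the depths of the nodes $y$ increase and lie strictly between those of $u$ and $x$. So we make at most $2(\ell-1)+q<5\ell$ splits.

At the end, $Y$ and $Z\setminus Y$ each contain the whole subtrees of at least $q$ rivals. By (1), the value has risen by at least $2qs_x=6\ell s_x$.

Since $c(x)\ge5\ell$, we can restore the number of parts by applying Lemma 1 in $T_x$ once for each split. This loses less than $5\ell s_x$, which contradicts optimality. ∎

For siblings, no assumption on $c(x)$ is needed.

**Lemma 2.** *If $x$ is open in a canonical summary and $u$ is its parent, then fewer than $c(u)$ children of $u$ are at least as large as $x$.*

*Proof.* If two such children were in the group at $u$, splitting one off would gain at least $2s_x$, while a merge in $T_x$ loses at most $s_x$. So these children lie in distinct parts, none of which is $\{u\}$. ∎

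The first sentence of the next lemma is the structural theorem of [6]. We will also need the inequality.

**Lemma 3.** *In a canonical summary, every group is a prefix or a near-prefix. If the group at $v$ is the near-prefix $\{v_1,\dots,v_i,v_j\}$, then $v_{i+1}$ is open and $2P_i\le\mu\le s_{v_{i+1}}$, where $\mu$ is the least size of an open node.*

*Proof.* Suppose that the group at $v$ is not a prefix. Let $v_{i+1}$ be the first child outside it and $v_j$ the last child in it. Let $Q>0$ be the weight of the group without $T_{v_j}$.

If $v_{i+1}$ were not open, exchanging it with $v_j$ would replace parts of weights $s_{v_{i+1}}$ and $Q+s_{v_j}$ by two parts whose weights lie strictly between these. This would raise the value. Hence $v_{i+1}$ is open, and $\mu\le s_{v_{i+1}}<s_{v_j}$.

An open node $u$ of size $\mu$ has no open child, so $T_u$ is disjoint from the group. Splitting off $T_{v_j}$ and merging inside $T_u$ cannot raise the value, so $2\min\{Q,s_{v_j}\}\le\mu$. Thus $2Q\le\mu$. In particular $Q<s_{v_{i+1}}$, so $v_j$ is the only member of the group after $v_{i+1}$, and $Q=P_i$. ∎

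## 4 The Exact Algorithm

Fix a canonical summary with at most $K$ parts. Its open nodes have depth less than $h$, so in choosing candidates we ignore all deeper nodes. We construct a set of *candidates* that contains all its open nodes and does not depend on the summary.

**The core.** At each depth, call the $9hK$ largest nodes *major* (all of them, if there are fewer). The *core* consists of the major nodes all of whose ancestors are major. It has at most $9h^2K$ nodes, and all of them are candidates. Theorem 1, with $u$ the root and $\ell=h$, shows that an open node $y$ that is not major has $c(y)<5h$.

A *satellite* is a subtree $T_y$ such that $y$ is outside the core and is one of the $K$ largest children of a core node. Such a node $y$ is not major. There are at most $9h^2K^2$ satellites. By Lemma 2, every open node outside the core lies in a satellite. Every open node $u$ of a satellite has $c(u)<5h$.

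**Pruning the satellites.** Let $\mathcal D_0$ be the set of all integers. For $1\le j\le\lg h$, the set $\mathcal D_{j-1}$ is the union of two residue classes modulo $2^j$. Let $\mathcal D_j$ be the one that contains the depths of fewer nodes. Then at most $n/2^j$ nodes have their depth in $\mathcal D_j$.

Put $R=45h^2$. Consider a node $x$ with depth in $\mathcal D_j$ whose ancestor $u$ at distance $2^j$ lies in the same satellite. We say that $x$ *fails at scale $j$* if it is not among the $R$ largest nodes of $T_u$ at its depth.

A node $z$ of a satellite is a candidate unless one of the following holds:

- $z$ or an ancestor of $z$ fails at scale $0$;
- for some $j$, an ancestor of $z$ at distance at least $5\cdot2^j$ fails at scale $j$.

**Lemma 4.** *Every open node is a candidate. There are $K^2h^{O(\log h)}$ candidates, and they can be found in $O(n)$ time.*

*Proof.* An open node cannot fail at scale $0$, by Lemma 2. Suppose that an open node $x$ fails at scale $j$. Since $9\cdot2^j c(u)<R$, Theorem 1 gives $c(x)<5\cdot2^j$. So no node at distance $5\cdot2^j$ or more below $x$ is open. This proves the first claim.

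To count, let $z$ be a candidate in a satellite $T_y$. We walk from $y$ to $z$ in *hops*. Suppose that we are at $u$, at distance $\delta>0$ from $z$. Take the largest $j\ge1$ such that the depth of $u$ is in $\mathcal D_j$ and $6\cdot2^j\le\delta$, or take $j=0$ if there is none. Move $2^j$ levels down.

The node reached does not fail at scale $j$, because $z$ is a candidate. So, given $u$ and $j$, there are at most $R$ possibilities for it.

There are at most 12 hops of scale $j$ with $\delta<12\cdot2^j$. A hop of scale $j$ with $\delta\ge12\cdot2^j$ starts at a depth in $\mathcal D_j\setminus\mathcal D_{j+1}$ and ends at a depth in $\mathcal D_{j+1}$. After it, all hops have larger scale for as long as $\delta\ge12\cdot2^j$. So there is at most one such hop, and there are at most $13(1+\lg h)$ hops in all.

The sequence of scales depends only on the depths of $y$ and $z$. Hence a satellite contains at most $hR^{13(1+\lg h)}=h^{O(\log h)}$ candidates.

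The core and the satellites are found in $O(n)$ time by selection. At scale $j$, the ancestor at distance $2^j$ is obtained by following two pointers of scale $j-1$. We collect the nodes by this ancestor and run selection on each collection. Scale $j$ thus costs $O(1+n/2^j)$, and all scales together cost $O(n)$. Each failure imposes a depth limit on a subtree, and one top-down pass applies these limits. ∎

**Theorem 2.** *Optimal summaries for all $k\le K$ can be computed in time $O(n+K^4h^3+K^2h^{O(\log h)})$, and hence in time $O(n+K^{O(\log K)})$.*

*Proof.* We run the dynamic program of [6] on the candidates only. Let $v$ be a candidate, and put $b=K$ if $v$ is in the core and $b=5h$ otherwise.

For each $m\le b$, the table of $v$ records the best $m$-part summary of $T_v$ found. Summaries are scored by the additive quantity $-\sum_i W_i\lg W_i$, which differs from the gain by a constant. The table of a non-candidate contains only the one-part summary.

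Select and sort the $b$ largest children of $v$, and call them *examined*. If $v$ is open, then $c(v)\le b$, so by Lemma 3 all unexamined children belong to the prefix portion of its group.

For each choice of the extra child $v_j$ (none, or an examined child), sweep through the other examined children in increasing order. The sweep keeps the best score for each number of parts. At each child there are two options:

- All children so far, together with $v_j$ and the unexamined children, form one part.
- The child's table is combined with the running table by $(\max,+)$-convolution.

Finally add $\{v\}$, take the best result over all sweeps, and include the one-part summary.

Every table entry is the score of a valid summary. By Lemmas 3 and 4 and induction, the entry of the root for $k$ is at least the score of a canonical $k$-part summary. So it is optimal.

The selections take $O(n)$ time in total. A satellite candidate costs a further $O(h^4)$. A core node makes $O(K)$ sweeps. In each sweep, a core child costs $O(K^2)$, and each of the at most $K$ other examined children costs $O(Kh)$. Summing over the $O(h^2K)$ core nodes gives $O(K^4h^3)$.

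The summaries are recovered from back pointers. Each is reported by listing its open nodes and their ungrouped children. ∎

**Corollary 1.** *There is a constant $c>0$ such that the running time is $O(n)$ on all trees when $K\le2^{c\sqrt{\lg n}}$. For any fixed $\delta>0$, it is also $O(n)$ when $H\le2^{o(\sqrt{\log n})}$ and $K\le n^{1/4-\delta}$.*

## 5 A Barrier to Further Improvement

An instance of the *triple-sum problem* of length $m$ consists of three integer sequences $a,b,c$, indexed by $1,\dots,m$, with entries in $[0,U]$, where $U\ge1$. Its optimum is
$$\max\{a_i+b_j+c_l: i+j+l=m\}.$$
This is the single-output form of $(\max,+)$-convolution studied in [2, 7]. The *batch problem* asks for the largest optimum among a list of instances.

**Theorem 3.** *Let $m\ge4$ and $1\le t\le\lg m$. Given $m^t$ instances of length $m$, one can construct in time $O(m^{t+1})$ a tree and an integer $k=O(2^tm)$ such that $F(k)$ determines the answer to the batch problem.*

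*Proof.* Add $3U$ to every entry, and put $a_0=b_0=c_0=0$. A triple that uses index $0$ has sum at most $8U$, and any other triple has sum at least $9U$. So we may allow index $0$. Below, a summary with $e+1$ parts is said to use $e$ splits.

*Paths.* Let $z=1/(Cm^2U^2)$ for a large constant $C$. Represent the sequence $a$ by a path whose first $m$ nodes have the positive weights $x_p=z^2+z^3(a_p-a_{p-1})$. These are followed by a leaf that brings the total weight to 1.

Write $\phi(x)=-x\lg x$. With $i$ splits, the path has gain
$$\sum_{p\le i}\phi(x_p)+\phi(1-iz^2-z^3a_i).$$
Expanding $\phi$ about $z^2$ and about $1$ shows that this equals
$$i\big(\phi(z^2)+z^2\lg e\big)+z^3\lg(1/z^2)\,a_i+O(m^2U^2z^4). \tag{2}$$
Represent $b$ and $c$ in the same way.

*Level 0.* A *stem* is a path of nodes of weight zero. For each instance, take a stem of $L_0=2m+2$ nodes, and attach the three paths to its last node. This is a level-0 tree. Put $e_0=L_0+2+m$.

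A summary with $e_0$ splits must open the whole stem. If it groups $j\ge2$ of the paths, it loses $j\lg j$ and frees $j-1$ splits. By Lemma 1 each of these is worth at most 1, so grouping does not pay.

The optimal summary therefore separates the paths and distributes $m$ splits among them. By (2), its gain is a constant independent of the instance, plus $z^3\lg(1/z^2)$ times the optimum of the instance. For large $C$, the error in this expression is below $z^3/4$.

*Higher levels.* A level-$r$ tree consists of a stem of $L_r=e_{r-1}+2m$ nodes, with $m$ trees of level $r-1$ attached to its last node. Put $e_r=L_r+m-1+e_{r-1}$. At every level $r\ge0$ we have $2L_r\ge e_r+m$, and a summary of positive gain needs more than $L_r$ splits.

Consider a level-$r$ tree with $r\ge1$. Its $m$ subtrees have a common size $s$. Let $g^*$ be the largest gain that any one of them achieves with $e_{r-1}$ splits. We claim that the optimal gain with $e_r$ splits is $ms\lg m+g^*$.

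This gain is attained by separating all the subtrees and refining the best one. Conversely, any summary with $e_r$ splits opens the stem. Suppose that its group contains $j$ subtrees, with $j=1$ if there is no group. Then $e_{r-1}+j-1<2L_{r-1}$ splits remain, so at most one subtree has positive gain. By Lemma 1, the total gain is at most
$$ms\lg m-js\lg j+g^*+(j-1)s\le ms\lg m+g^*.$$
This proves the claim.

Take the level-$t$ tree containing all the instances, and let $k=e_t+1$. Then $F(k)$ is a known constant plus the largest optimal gain at level 0, and this determines the answer.

Finally, $e_r=2e_{r-1}+3m-1$ gives $e_r=O(2^rm)$. The number of nodes is therefore $\sum_r m^{t-r}\,O(2^rm)=O(m^{t+1})$. ∎

Taking $t=\lfloor\lg m\rfloor$ gives $k=O(m^2)$ and $n\ge m^{\lg m}$, which yields the following.

**Corollary 2.** *Suppose that $F(k)$ can be computed in time $O(n+k^{o(\log k)})$, or in time $O(n)$ whenever $k\le2^{3\sqrt{\lg n}}$. Then batches of $m^{\lfloor\lg m\rfloor}$ triple-sum instances of length $m$ can be solved in time $O(m)$ per instance.*

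## 6 An Exact Algorithm for Large $k$

When height and degree are small, an optimal summary lies close to a solution of the Lagrangian relaxation, whatever $k$ is. Assume $n\ge2$ and put $p=H+d$. Call a summary *regular* if all its groups are prefixes or near-prefixes. By Lemma 3, each $F(k)$ is attained by a regular summary.

We first compute the upper convex hull of the points $(m,F(m))$, working bottom-up. At a node $v$ there are $O(d^2)$ choices of regular group. Each requires a Minkowski sum of at most $d$ hulls of children. The hull for $T_v$ has at most $|T_v|$ vertices, and $\sum_v|T_v|\le n(H+1)$. So this takes time $np^{O(1)}$.

We obtain regular summaries $S^-$ and $S^+$ at the ends of a hull edge, with $|S^-|\le k\le|S^+|$. Here $|S|$ is the number of parts of $S$. If the edge has slope zero, splitting $S^-$ until it has $k$ parts gives an optimal summary.

Otherwise scale the weights so that the slope is 1. The *deficit* of a summary $S$ is the amount by which $\mathrm{value}(S)-|S|$ falls short of its maximum over all summaries. Deficits are nonnegative, and $S^-$ and $S^+$ have deficit zero.

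**Lemma 5.** *Let $A$ and $B$ have deficit at most $\Delta$, where $\Delta\ge p$. If $T_x$ lies within one part of $B$, then $A$ has $O(\Delta\log\Delta)$ parts inside $T_x$.*

*Proof.* Suppose that $x$ is open in $A$. Let $A$ divide $T_x$ into $m$ parts, with gain $G$. Collapsing $T_x$ cannot make the deficit negative, so $m-1\le G+\Delta$. We may therefore assume $s_x>0$.

Let $y$ be the deepest node of $T_x$ with $s_y>s_x/2$, and put $r=s_x-w_y$. Refine $B$ by walking down to $y$, at each level splitting off the subtree that contains $y$ and then its root. Then separate all children of $y$. This takes at most $2(H+1)+d\le3p$ splits, so it raises the value by at most $4\Delta$.

The resulting partition of $T_x$ isolates $y$, and all its other parts have weight at most $s_x/2$. Its gain is therefore at least $g(w_y,r)$, and also at least $r$. So both quantities are at most $4\Delta$.

Isolating $y$ in the partition of $T_x$ given by $A$ cannot decrease its gain. Hence
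$$G\le g(w_y,r)+r\lg m\le4\Delta(1+\lg m).$$
Together with $m-1\le G+\Delta$, this gives the claim. ∎

Given $A$ and $B$, the *region* of a node $v$ that is open in both is the union of the subtrees $T_x$ over the children $x$ that are not open in both. If the root is not open in both, the whole tree is the only region.

The regions are disjoint, and each is a union of parts in both summaries. Outside the regions, $A$ and $B$ agree. Exchanging the parts of $A$ and $B$ in any set of regions yields two summaries with the same total deficit, and it preserves regularity. By Lemma 5, if both deficits are at most $\Delta\ge p$, each region has at most $L(\Delta)=O(d\Delta\log\Delta)$ parts in either summary. We take $L(\Delta)\ge\Delta$.

**Theorem 4.** *For every $k$, an optimal summary can be computed in time $n(H+d)^{O(1)}$.*

*Proof.* Turn $S^-$ into $S^+$ one region at a time. All intermediate summaries have deficit zero. One of them, $A$, satisfies $k-L(p)\le|A|\le k$. Since $F$ is nondecreasing, optimal $k$-part summaries have deficit at most $L(p)$. Put $L=L(L(p))=p^{O(1)}$.

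Choose a regular optimal $k$-part summary $S$ that differs from $A$ in as few regions as possible. For the $i$-th region where they differ, let $\delta_i$ be the number of parts of $S$ there minus the number of parts of $A$. Then $|\delta_i|\le L$ and $0\le\sum_i\delta_i\le L$.

No nonempty subfamily of the $\delta_i$ sums to zero. Otherwise, exchanging those regions would give a regular $k$-part summary of no greater deficit that differs from $A$ in fewer regions.

Order the $\delta_i$ by taking a positive term when the running sum is nonpositive and a negative term when it is positive, for as long as such a term remains. All partial sums then lie in $[-L,L]$, and they are distinct. So $S$ and $A$ differ in at most $2L$ regions. For every $v$, their counts $c(v)$ thus differ by at most $2L^2$.

Now run the bottom-up dynamic program, keeping at each $v$ only the numbers of parts within $2L^2$ of the count in $A$. Trying all regular groups and convolving the children's tables takes $p^{O(1)}$ time per node. The program considers $S$, so its result is optimal. ∎

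## 7 Greedy Algorithm

The greedy algorithm of [10] returns a best $k$-part summary among those whose groups are all prefixes.

**Theorem 5.** *If the optimal entropy is $E$, then the greedy entropy is at least $\max\{\frac23E,\;E-1\}$. The factor $\frac23$ is best possible.*

*Proof.* Let $f(v,m)$ be the largest gain of an $m$-part summary of $T_v$. Let $f'(v,m)$ be the largest gain when all groups must be prefixes. We prove $f'(v,m)\ge\frac23f(v,m)$ and $f'(v,m)\ge f(v,m)-s_v$ by induction on the height of $v$. The case $m=1$ is trivial.

Take a canonical summary of $T_v$ with $m>1$ parts. Let $x$ range over the ungrouped children of $v$, and let $m_x$ be the number of parts in $T_x$. Let $\sigma$ be the gain of the partition of $T_v$ into $\{v\}$, the group and the subtrees $T_x$. Then
$$f(v,m)=\sigma+\Phi,\qquad\text{where }\Phi=\sum_xf(x,m_x).$$
If the group is absent or is a prefix, both claims follow by applying the induction hypothesis to each $x$.

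Otherwise the group is $\{v_1,\dots,v_i,v_j\}$, and $y=v_{i+1}$ is open. Split off $T_{v_j}$, and allot one part fewer to $T_y$. By Lemma 1, this lowers $\Phi$ by at most $s_y$. Moreover $\sigma\ge2s_y$ by (1), since the partition separates $T_y$ from the larger subtree $T_{v_j}$. By induction,
$$f'(v,m)\ge\sigma+\tfrac23(\Phi-s_y)\ge\tfrac23(\sigma+\Phi).$$
Also by induction, and since $s_y\le s_{v_j}$,
$$f'(v,m)\ge\sigma+\Phi-s_y-\sum_xs_x\ge f(v,m)-s_v.$$

Tightness follows from the example in [10], which we simplify. Take a root of weight 0 with three children: a leaf of weight 0, a two-node path with weights 1 and 1, and a leaf of weight slightly above 2. For $k=4$, greedy has entropy about 1. Grouping the two leaves gives entropy about $3/2$. ∎

## 8 Improved Approximation Algorithm

**Theorem 6.** *For every tree, every $k$ and every $0<\epsilon\le1$, a $k$-part summary whose entropy is within $\epsilon$ of the optimum can be computed in time $O(n\log^2n+\epsilon^{-6})$.*

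We aim for error $3\epsilon$, which suffices after rescaling $\epsilon$. If $\epsilon<1/n$, the exact algorithm of [6] is fast enough, so assume $\epsilon\ge1/n$. Scale the weights so that $W=1$, and sort the children of every node. It is enough to find a summary with at most $k$ parts, since splits never lower the value.

For $\theta>0$, let $i_v$ be the number of children of $v$ of size less than $\theta$. A summary is *$\theta$-regular* if the group at each $v$, when present, is a prefix or has the form $\{v_1,\dots,v_{i_v},v_j\}$ with $1\le i_v<j$.

**Lemma 6.** *For some power of two $\theta\in[\epsilon/2n,1]$, there is a $\theta$-regular summary with at most $k$ parts and value at least $F(k)-\epsilon$.*

*Proof.* Choose $k'\le k$ to maximize $F(k')-\epsilon k'/n$. Then $F(k')\ge F(k)-\epsilon$. The case $k'=1$ is trivial.

Otherwise $F(k')-F(k'-1)\ge\epsilon/n$. By Lemma 1, the least size $\mu$ of an open node in a canonical $k'$-part summary is at least $\epsilon/n$. Take the power of two $\theta\in(\mu/2,\mu]$ and apply Lemma 3. ∎

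We try all $O(\log n)$ values of $\theta$. For each, we restate the problem as a local labeling problem on a binary tree $B$ whose leaves are the nodes of $T$.

**The labeling problem.** Write $[v]$ for the node of $B$ that represents $T_v$. If $v$ is not a leaf of $T$, the children of $[v]$ are the leaf $\{v\}$ and a node $[v,d_v]$. For $l\ge2$, the node $[v,l]$ has children $[v,l-1]$ and $[v_l]$. Finally, $[v,1]=[v_1]$.

For an internal node $u$ of $B$ whose children have weights $a$ and $b$, put $\gamma(u)=g(a,b)$. For leaves put $\gamma=0$. The sum of all $\gamma(u)$ is the entropy of the finest partition, so it is at most $\lg n$.

Each node of $B$ is labeled with two bits, *cut* and *pending*, subject to these rules:

1. Leaves are not cut. The parent of a cut or pending node is cut.
2. Only nodes $[v,l]$ with $1\le i_v\le l<d_v$ may be pending.
3. If $[v,i_v]$ is pending, it is not cut. If $[v,l]$ is pending and $l>i_v$, then $[v,l-1]$ is pending.
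4. If $[v,l-1]$ is pending and $[v,l]$ is not, then $[v,l]$ is called a *join*, and $[v_l]$ is not cut.

The maximal uncut nodes form a summary whose groups are prefixes. A join at $[v,l]$ then unites the parts $[v,i_v]$ and $[v_l]$. The labelings describe exactly the $\theta$-regular summaries.

Each node $u$ contributes a (count, value) pair:

- $(0,0)$ if $u$ is not cut;
- $(0,\;\gamma(u)-g(P_{i_v},s_{v_l}))$ if $u$ is a join $[v,l]$;
- $(1,\gamma(u))$ otherwise.

The pairs sum to $(|S|-1,\mathrm{value}(S))$, where $S$ is the summary described. By the monotonicity of $g$, the value contributed by $u$ lies in $[0,\gamma(u)]$.

Place the label of each node on the edge to its parent, using a dummy edge for the root. The rules and the contribution at a node then depend only on its incident edges.

*Proof of Theorem 6.* Fix $\theta$. We proceed in four steps.

*Partition.* Working bottom-up, mark a node of $B$ whenever it and the unmarked nodes connected to it from below have total $\gamma$ exceeding $\epsilon$. Then also mark all lowest common ancestors of marked nodes. The *pieces* are the individual marked nodes and the components of unmarked nodes.

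There are $M=O(\epsilon^{-1}\log n)$ pieces, each with at most three boundary edges. Every piece is a single node or has total $\gamma$ at most $\epsilon$.

*Hulls.* For each piece and each labeling of its boundary edges, compute the upper hull of the achievable (count, value) pairs, with back pointers. Counts are integers, so a piece with $m$ nodes has at most $m+1$ hull vertices.

To compute these hulls, delete an edge that divides the piece in a constant ratio. If a side now has four boundary edges, delete a further edge that separates two of them from the other two. Then recurse. The hulls of a piece are obtained from those of its sides by $O(1)$ Minkowski sums and hulls of unions, each taking linear time. The total time is $O(n\log n)$.

*Relaxation.* Allow each piece to choose any point on the hull determined by its boundary labels. Put $\tau=\epsilon/M$. For each hull and each multiple $y$ of $\tau$ in $[0,\lg n]$, record the least count, possibly fractional, at which the value is at least $y$.

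A dynamic program over the tree of pieces now finds the least total count for each total rounded value. There are $O(\epsilon^{-2}\log^2n)$ such values, so it takes time $O(\epsilon^{-5}\log^5n)$. Take the largest total value whose count is at most $k-1$. This gives boundary labels for which the relaxed optimum is within $M\tau=\epsilon$ of the best $\theta$-regular summary with at most $k$ parts, or better.

*Rounding.* Fix these labels. Start every piece at its leftmost hull vertex. Add the hull edges of positive slope in order of decreasing slope, stopping before the first edge that would push the total count above $k-1$.

Adding a fraction of that edge would give the relaxed optimum. The edge belongs to an unmarked component, since a single node with all its incident labels fixed has only one achievable pair. Omitting it therefore loses at most $\epsilon$. Every piece is now at a hull vertex, so we have a valid labeling.

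With Lemma 6, the total error is at most $3\epsilon$. Over all $\theta$, the time is $O(n\log^2n+\epsilon^{-5}\log^6n)$. The second term is at most $\epsilon^{-6}$ if $1/\epsilon\ge\log^6n$, and is $O(n)$ otherwise. ∎
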